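\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}\newcommand{\CU}{\mathcal U}\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}\newcommand{\CY}{\mathcal Y}\newcommand{\FZ}{\mathfrak Z}
\newcommand{\one}{\mathbf 1}\newcommand{\id}{\mathrm{id}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rev}{\mathrm{rev}}\newcommand{\bt}{\boxtimes}
\newcommand{\MTen}{\mathrm{MTen}^{\mathrm{ind}}_\bullet}
\newcommand{\BTen}{\mathrm{BTen}_\bullet}
\newcommand{\MFus}{\mathrm{MFus}^{\mathrm{ind}}_\bullet}
\newcommand{\BFus}{\mathrm{BFus}^{\mathrm{cl}}_\bullet}
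\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\begin{center}\LARGE Pointed Drinfeld center functor via adjunctions\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this work, we give a short proof of the theorem of Kong, Yuan and Zheng that Drinfeld center
and full center together form a symmetric monoidal functor, which is an equivalence in the
multi-fusion setting. The main difficulty of that theorem is a formula for the fusion of two
internal homs over a full center. We obtain it by factoring an evaluation functor into two
functors and composing their right adjoints. The argument needs no semisimplicity, works in every
characteristic, and gives the compatibility with multiplications at the same time.
\end{abstract}

\tableofcontents

\section{Introduction}

The center of an algebra becomes functorial once bimodules are admitted as morphisms. Davydov,
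Kong and Runkel \cite{dkr} established this for the full centers $Z(A)$ of simple separable
algebras in a fixed fusion category. One categorical level higher, Kong and Zheng \cite{kz} proved
the functoriality of the assignment
\[
(\CL\xrightarrow{\ \CX\ }\CM)\quad\longmapsto\quad
\bigl(\FZ(\CL)\xrightarrow{\ \FZ^{(1)}(\CX):=\Fun_{\CL|\CM}(\CX,\CX)\ }\FZ(\CM)\bigr),
\]
where $\CL,\CM$ are indecomposable multi-tensor categories and $\FZ$ denotes Drinfeld center.

\smallskip
To describe the boundary-bulk relation of rational conformal field theories, Kong, Yuan and Zheng
\cite{kyz} merged the two constructions into the \emph{pointed Drinfeld center}
\begin{equation}\label{eq:Z}
\bigl((\CL,L)\xrightarrow{(\CX,x)}(\CM,M)\bigr)\quad\longmapsto\quad
\bigl((\FZ(\CL),Z(L))\xrightarrow{(\FZ^{(1)}(\CX),\,[x,x])}(\FZ(\CM),Z(M))\bigr).
\end{equation}
Here $L,M$ are simple exact algebras and $x$ is an $L$-$M$-bimodule in $\CX$. They showed that
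\eqref{eq:Z} is a symmetric monoidal functor, and that it restricts to an equivalence in the
multi-fusion setting \cite[Theorems 4.12 and 4.20]{kyz}. Both statements depend on the fusion
formula \cite[Theorem 4.5]{kyz}
\begin{equation}\label{eq:fusion}
[x,x']_\CU\otimes_{Z(M)}[y,y']_\CV\simeq[x\otimes_My,\,x'\otimes_My']_{\CU\bt_\CB\CV},
\end{equation}
where $\CU=\FZ^{(1)}(\CX)$, $\CV=\FZ^{(1)}(\CY)$ and $\CB=\FZ(\CM)$. Their proof of
\eqref{eq:fusion} is the only one we know in this generality. It expands both sides in cotensor
products, reduces in stages to $\CX=\CY=\CM$, settles that case by analyzing the full center as an
end, and then checks multiplicativity by a second computation.

\smallskip
We prove all three theorems, under their original hypotheses, without these computations. By
Morita invariance the algebras may be taken to be tensor units. The right side of
\eqref{eq:fusion} is then a value of the right adjoint of evaluation at $x\bt_\CM y$, and this
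evaluation factors as
\begin{equation}\label{eq:factor}
\CU\bt_\CB\CV\xrightarrow{\ e_x\bt_\CB e_y\ }\CX\bt_\CB\CY\xrightarrow{\ Q\ }\CX\bt_\CM\CY .
\end{equation}
The right adjoint of the first functor is $[x,-]\bt_\CB[y,-]$. The second functor is an extension
of scalars, and its right adjoint sends $x'\bt_\CM y'$ to $x'\otimes_{Z(M)}y'$. Composing the two
adjoints gives \eqref{eq:fusion}. The resulting isomorphism is the canonical comparison map, which
preserves multiplication by its definition.

\smallskip
Our contribution is this use of \eqref{eq:factor}; the tools are known. The monadic treatment of
relative tensor products is that of \cite{dss,bbj,kz}. The internal hom in Lemma \ref{lem:exact}
goes back to \cite[Section 3.3]{eo}, and a more general version appears in
\cite[Proposition 4.6]{kyz}. The description of a tensor category by modules over an algebra in
its center is taken from \cite{bn,dmno}. In passing from the functor to the equivalence we keep
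the inverse construction of \cite[Lemma 4.18]{kyz}. We use no result of \cite{kyz}. Like its
authors, we quote the unpointed theorem of \cite{kz}, but our proof of \eqref{eq:fusion} does not
depend on it.

\smallskip
Section \ref{sec:prelim} lists the standard results we quote. Section \ref{sec:centers} concerns
full centers and internal homs. Section \ref{sec:main} proves the fusion formula, the
functoriality and the equivalence, in this order.

\section{Preliminaries on tensor categories}\label{sec:prelim}

We work over an algebraically closed field $k$. Monoidal categories and their modules are finite
$k$-linear abelian categories, with $\otimes$ and the action $\odot$ right exact in each variable.
A \emph{multi-tensor} category is a rigid one, and a \emph{tensor} category has in addition a
simple unit. The words \emph{multi-fusion} and \emph{fusion} refer to the semisimple case. The
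symbol $\Fun$ stands for right exact linear functors, $\CC^\rev$ has the reversed tensor product,
and $\overline\CA$ has the reversed braiding. Categories of modules over algebras are written
${}_A\CX$, $\CX_B$, ${}_A\CX_B$. The dual $a^R$ is the one for which $a^R\otimes-$ is right adjoint
to $a\otimes-$.

\subsection{Finite modules}

A right exact linear functor between finite categories has a right adjoint. So if a monoidal
category $\CU$ acts on $\CX$ from the left and $x\in\CX$, the functor $e_x=-\odot x:\CU\to\CX$ has
a right adjoint $[x,-]_\CU$. We denote its counit by $\ev$. Morphisms that correspond under an
adjunction are called \emph{mates}. The object $[x,x]$ is an algebra, and a morphism from an
algebra $A$ to $[x,x]$ is a homomorphism exactly when its mate is an action of $A$ on $x$.

Let $\CC$ be a multi-tensor category. We use the following facts and their mirror images.
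\begin{itemize}
\item[(S1)] The right adjoint of a $\CC$-module functor is a $\CC$-module functor, in such a way
that the unit and the counit are module transformations \cite[Remark 2.1.9]{kz}.
\item[(S2)] Every left $\CC$-module $\CY$ contains an object $p$ for which $[p,-]_\CC$ is exact
and faithful. For any such $p$, the functor $[p,-]:\CY\to\CC_{[p,p]}$ is an equivalence of
$\CC$-modules with inverse $-\otimes_{[p,p]}p$; thus $\ev$ induces
$[p,y]\otimes_{[p,p]}p\simeq y$ \cite[Theorem 2.1.7, Proposition 2.3.9]{kz}.
\item[(S3)] For an algebra $A$ in $\CC$ and a right $\CC$-module $\CX$, there are equivalences
$\CX\bt_\CC\CC_A\simeq\CX_A$, $x\bt_\CC y\mapsto x\odot y$, and
${}_A\CC_A\simeq\Fun_\CC(\CC_A,\CC_A)^\rev$, $w\mapsto-\otimes_Aw$
\cite[Theorem 3.3]{dss}, \cite[Theorem 2.2.3]{kz}.
\item[(S4)] In characteristic zero, functor categories and relative tensor products of semisimple
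modules over a multi-fusion category are semisimple \cite[Theorem 2.18]{eno}.
\end{itemize}

\subsection{Morita equivalence}

An algebra $A$ in $\CC$ is \emph{exact} if $P\otimes x$ is projective in $\CC_A$ whenever
$P\in\CC$ is projective and $x\in\CC_A$. It is \emph{simple} if it is simple as an
$A$-$A$-bimodule. For $z\in\FZ(\CC)$, the half-braiding $\beta_{z,A}$ makes $A\otimes z$ an
$A$-$A$-bimodule. We recall the Morita theorem; see \cite[Section 3]{eo},
\cite[Sections 7.12, 7.16]{egno}, \cite[Section 2.5]{kz} and \cite{sch}.

\begin{thm}\label{thm:morita}
Let $A$ be a nonzero exact algebra in an indecomposable multi-tensor category $\CC$. Then
$\CD={}_A\CC_A$ is an indecomposable multi-tensor category, and:
\begin{enumerate}
\item[$(1)$] the action functor $\CC\to\Fun_{\CD^\rev}(\CC_A,\CC_A)$ is an equivalence;
\item[$(2)$] $\otimes_A$ and $\otimes$ induce bimodule equivalences
$\CC_A\bt_\CD{}_A\CC\simeq\CC$ and ${}_A\CC\bt_\CC\CC_A\simeq\CD$;
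\item[$(3)$] $z\mapsto A\otimes z$ is an equivalence $\FZ(\CC)\simeq\FZ(\CD)$ of braided tensor
categories.
\end{enumerate}
\end{thm}

\subsection{Drinfeld center functor}

For braided tensor categories $\CA,\CB$, a \emph{monoidal $\CA$-$\CB$-bimodule} is a monoidal
category $\CU$ with a right exact braided functor $\phi:\overline\CA\bt\CB\to\FZ(\CU)$. An
equivalence of such is a monoidal equivalence that intertwines the functors $\phi$ up to a
monoidal isomorphism.

If $\CX$ is an $\CL$-$\CM$-bimodule, then $\FZ^{(1)}(\CX)=\Fun_{\CL|\CM}(\CX,\CX)$ is a monoidal
$\FZ(\CL)$-$\FZ(\CM)$-bimodule. Namely, $\phi(a\bt b)=a\odot-\odot b$, and its half-braiding with
$u$ is the bimodule structure of $u$. So the centers act pointwise:
\begin{equation}\label{eq:pointwise}
(a\odot u\odot b)(x)=a\odot u(x)\odot b .
\end{equation}
For an $\CM$-$\CN$-bimodule $\CY$, the balancing of $\bt_\CM$ then gives a functor of monoidal
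bimodules
\[
\Phi:\FZ^{(1)}(\CX)\bt_{\FZ(\CM)}\FZ^{(1)}(\CY)\to\FZ^{(1)}(\CX\bt_\CM\CY),\qquad
u\bt_{\FZ(\CM)}v\mapsto u\bt_\CM v .
\]

\begin{thm}[{\cite[Theorems 3.1.7, 3.1.8]{kz}}]\label{thm:kz}
For indecomposable multi-tensor categories $\CL,\CM,\CN$, the functor $\Phi$ is an equivalence.
The assignment $\CL\mapsto\FZ(\CL)$, $\CX\mapsto\FZ^{(1)}(\CX)$ is functorial on equivalence
classes of bimodules, and symmetric monoidal for Deligne's tensor product $\bt$.
\end{thm}

\section{Full centers and internal homs}\label{sec:centers}

From now on $\CL,\CM,\CN$ are indecomposable multi-tensor categories, $L,M,N$ are simple exact
algebras in them, and ${}_\CL\CX_\CM$, ${}_\CM\CY_\CN$ are bimodules.

\subsection{Definition and action of full centers}

Let $U$ be an algebra in a monoidal category $\CU$, with multiplication $m$, and let
$z\in\FZ(\CU)$. Call $f:z\to U$ \emph{central} if
$m\circ(f\otimes\id)=m\circ(\id\otimes f)\circ\beta_{z,U}$. Equivalently, the left module map
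$U\otimes z\to U$ extending $f$ is a bimodule map. The \emph{full center} is the terminal central
morphism $Z(U)\to U$ \cite{dav}. Thus
\begin{equation}\label{eq:center}
\Hom_{\FZ(\CU)}(z,Z(U))\simeq\Hom_{{}_U\CU_U}(U\otimes z,U).
\end{equation}
The product $\otimes_U$ of bimodule maps makes $Z(U)$ a commutative algebra in $\FZ(\CU)$.

A homomorphism out of a tensor product of algebras is a pair of commuting homomorphisms. Hence,
for an algebra $B$ in $\FZ(\CU)$, a central homomorphism $B\to U$ is the same as a homomorphism
$U\otimes B\to U$ extending $\id_U$. The latter is the form in which actions on algebras are
written in \cite{kyz}.

Let $\CU=\FZ^{(1)}(\CX)$. It acts on ${}_L\CX_M$. On an object $x\in{}_L\CX_M$ the full centers act
through $L$ and $M$, by bimodule maps
\[
\lambda_x:Z(L)\odot x\to x,\qquad \rho_x:x\odot Z(M)\to x .
\]
The mate of the combined action is a homomorphism $\iota_x:\phi(Z(L)\bt Z(M))\to[x,x]_\CU$. We have
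$u(\rho_x)=\rho_{u(x)}$ for every $u\in\CU$, by the naturality of the module structure of $u$. So
the actions of $Z(M)$ on $[x,x']$ through $\iota_x$ and through $\iota_{x'}$ agree, both being the
mate of
\begin{equation}\label{eq:action}
[x,x'](x)\odot Z(M)\xrightarrow{\ \ev\odot\id\ }x'\odot Z(M)\xrightarrow{\ \rho_{x'}\ }x' .
\end{equation}
The same holds for $Z(L)$. For $x'=x$ this says that $\iota_x$ is central.

\subsection{Reduction to trivial algebras}

Put $\CL^\circ={}_L\CL_L$ and $\CX^\circ={}_L\CX_M$, and likewise for $\CM,\CN,\CY$. Then
$\CL^\circ$ is a tensor category with unit $L$, and $\CX^\circ$ is an
$\CL^\circ$-$\CM^\circ$-bimodule. The next proposition allows us to assume that $\CL,\CM,\CN$ are
tensor categories and $L,M,N$ are their units.

\begin{prop}\label{prop:reduce}
$(1)$ The equivalence $\FZ(\CL)\simeq\FZ(\CL^\circ)$ takes the algebra $Z(L)$ to
$Z(\one_{\CL^\circ})$.

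$(2)$ The assignment $\CX\mapsto\CX^\circ$ is an equivalence between the $2$-categories of
bimodules. The induced functor $\FZ^{(1)}(\CX)\to\FZ^{(1)}(\CX^\circ)$ is an equivalence of
monoidal bimodules preserving $[x,x']$, $\ev$ and $\iota_x$.

$(3)$ The functor $x\bt_{\CM^\circ}y\mapsto x\otimes_My$ is an equivalence
$\CX^\circ\bt_{\CM^\circ}\CY^\circ\simeq(\CX\bt_\CM\CY)^\circ$ compatible with $\Phi$.
\end{prop}

\begin{proof}
(1) Both algebras are defined by the right side of \eqref{eq:center} with $U=L$.

(2) By (S3), $\CX^\circ={}_L\CL\bt_\CL\CX\bt_\CM\CM_M$, and the outer factors are invertible by
Theorem \ref{thm:morita}(2). The induced functor sends $u$ to its action on $\CX^\circ$, so
internal homs are unchanged. The identification $x\odot z=x\otimes_M(M\otimes z)$ and its mirror
image match the functors $\phi$ and the actions $\rho_x,\lambda_x$.

(3) Tensor the equivalence $\CM_M\bt_{\CM^\circ}{}_M\CM\simeq\CM$ with ${}_L\CX$ and $\CY_N$ over
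$\CM$. The result is natural in $\CX$ and $\CY$. On both sides the balancing over $z\in\FZ(\CM)$ is
induced by $(x\odot z)\bt_\CM y\simeq x\bt_\CM(z\odot y)$.
\end{proof}

\subsection{Exactness of internal homs}

\begin{lem}\label{lem:exact}
Let $\CL,\CM$ be tensor categories, $\CU=\FZ^{(1)}(\CX)$ and $x\in\CX$. The functor
$[x,-]_\CU:\CX\to\CU$ is exact. It is faithful if $x\neq0$.
\end{lem}

\begin{proof}
Write $\CX=\CC_A$ for an algebra $A$ in the tensor category $\CC=\CL\bt\CM^\rev$. By (S3), $e_x$ is
the functor $x\otimes_A-:{}_A\CC_A\to\CC_A$. Its right adjoint is $x^R\otimes-$, because a morphism
$x\otimes w\to x'$ is $A$-balanced exactly when its mate $w\to x^R\otimes x'$ is left $A$-linear.
In a tensor category, tensoring with an object is exact, and is faithful if the object is nonzero.
\end{proof}

Take $\CX=\CM=\CL$ and $x=\one$. Then $e_\one$ is the forgetful functor $F:\FZ(\CM)\to\CM$. Hence
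\emph{the right adjoint $I$ of $F$ is exact and faithful} for every tensor category $\CM$. Let
$\epsilon:FI\to\id$ be the counit. The mates of $\epsilon_a\otimes\epsilon_b$ make $I$ lax
monoidal. By \eqref{eq:center} we have $Z(\one)=I(\one)$, with universal morphism $\epsilon_\one$.

\section{Pointed Drinfeld center functor}\label{sec:main}

\subsection{Fusion of internal homs}

Let $B$ be an algebra in a tensor category $\CB$. For a right $B$-module $s$ in a right
$\CB$-module category and a left $B$-module $t$ in a left one, $s\otimes_Bt$ denotes the
coequalizer of the two actions
\[
(s\odot B)\bt_\CB t\simeq s\bt_\CB(B\odot t)\ \rightrightarrows\ s\bt_\CB t .
\]

\begin{thm}\label{thm:fusion}
Let $\CU=\FZ^{(1)}(\CX)$, $\CB=\FZ(\CM)$ and $\CV=\FZ^{(1)}(\CY)$, and let $\CU\bt_\CB\CV$ act on
${}_L(\CX\bt_\CM\CY)_N$ through $\Phi$. For $x,x'\in{}_L\CX_M$ and $y,y'\in{}_M\CY_N$, let
\[
\pi:[x,x']_\CU\bt_\CB[y,y']_\CV\to[x\otimes_My,\,x'\otimes_My']_{\CU\bt_\CB\CV}
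\]
be the mate of $\ev\otimes_M\ev$. Then $\pi$ induces a natural isomorphism \eqref{eq:fusion}. For
$x'=x$ and $y'=y$ it is an isomorphism of algebras, the left side being a quotient algebra of
$[x,x]\bt_\CB[y,y]$.
\end{thm}

We first find the right adjoint of the second functor in \eqref{eq:factor}.

\begin{lem}\label{lem:base}
Let $\CM$ be a tensor category, $\CB=\FZ(\CM)$ and $Z=I(\one)$. Let $J$ be right adjoint to the
canonical functor $Q:\CX\bt_\CB\CY\to\CX\bt_\CM\CY$, with unit $\eta$. For $x\in\CX$ and $y\in\CY$,
the diagram
\begin{equation}\label{eq:fork}
(x\odot Z)\bt_\CB y\ \rightrightarrows\ x\bt_\CB y\xrightarrow{\ \eta\ }J(x\bt_\CM y),
\end{equation}
whose parallel arrows are given by $\rho_x$ and $\lambda_y$, is a coequalizer.
\end{lem}

\begin{proof}
Put $T=FI$ and write $\CY=\CM_A$. As a $\CB$-module, $\CY$ has the internal hom
$[A,y]_\CB=I(y)$, which is exact and faithful in $y$. By (S2), $I$ is an equivalence
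$\CY\simeq\CB_{I(A)}$, and $\epsilon_y$ induces the first of the isomorphisms
\begin{equation}\label{eq:two}
Ty\otimes_{TA}A\simeq y,\qquad\qquad \one\otimes_{T\one}Ty\simeq y .
\end{equation}
The first is an isomorphism of $\CB$-module endofunctors of $\CY$. The second, which holds in
$\CM$, is the mirror image of the case $A=\one$.

By (S3) we may identify
\[
\CX\bt_\CB\CY=\CX_{TA},\quad x\bt_\CB y=x\odot Ty,\qquad\qquad
\CX\bt_\CM\CY=\CX_A,\quad x\bt_\CM y=x\odot y .
\]
The first isomorphism of \eqref{eq:two} shows that $Q=-\otimes_{TA}A$ is extension of scalars along
$\epsilon_A$. So $J$ is restriction of scalars, and $\eta=\id_x\odot\epsilon_y$. Therefore
\eqref{eq:fork}, viewed in $\CX$, is obtained by applying $x\odot-$ to
\[
T\one\otimes Ty\ \rightrightarrows\ Ty\xrightarrow{\ \epsilon_y\ }y,
\]
where the parallel arrows are $\epsilon_\one\otimes\id$ and the lax monoidal structure of $T$. This
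is a coequalizer by the second isomorphism of \eqref{eq:two}. Finally, $x\odot-$ preserves
coequalizers and the forgetful functor $\CX_{TA}\to\CX$ reflects them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fusion}]
By Proposition \ref{prop:reduce} we may assume that $L,M,N$ are the units of tensor categories. By
\eqref{eq:pointwise}, $e_x:\CU\to\CX$ and $e_y:\CV\to\CY$ are $\CB$-module functors. Put
$E=e_x\bt_\CB e_y$. The definition of $\Phi$ gives $e_{x\bt_\CM y}=Q\circ E$.

By (S1) and Lemma \ref{lem:exact}, $e_x\dashv[x,-]$ and $e_y\dashv[y,-]$ are adjunctions between
\emph{right exact} $\CB$-module functors. On such functors $\bt_\CB$ is a $2$-functor, by its
universal property, and $2$-functors preserve adjunctions. Hence the right exact functor
\[
R=[x,-]\bt_\CB[y,-]
\]
is right adjoint to $E$, with counit $\ev\bt_\CB\ev$. It follows that $[x\bt_\CM y,-]=R\circ J$.

Apply $R$ to \eqref{eq:fork} for the objects $x',y'$. We get a coequalizer
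\[
([x,x']\odot Z)\bt_\CB[y,y']\ \rightrightarrows\ [x,x']\bt_\CB[y,y']
\xrightarrow{\ R(\eta)\ }[x\bt_\CM y,\,x'\bt_\CM y'].
\]
The module structure $[x,x']\odot Z\simeq[x,x'\odot Z]$ used here is the mate of $\ev\odot\id$. So
the parallel arrows are the action \eqref{eq:action} and its mirror image. The mate of $R(\eta)$
under $QE\dashv RJ$ is $Q(\ev\bt_\CB\ev)=\ev\bt_\CM\ev$, so $R(\eta)=\pi$. This proves
\eqref{eq:fusion}. By its definition, $\pi$ is natural in all four variables.

If $x'=x$ and $y'=y$, then $\ev\bt_\CM\ev$ is an action of the algebra $[x,x]\bt_\CB[y,y]$ on
$x\bt_\CM y$. Hence its mate $\pi$ is an algebra homomorphism.
\end{proof}

\subsection{Functoriality}

We recall two categories from \cite{kyz}. Both are symmetric monoidal under $\bt$.
\begin{itemize}
\item $\MTen$ has as objects the pairs $(\CL,L)$ of Section \ref{sec:centers}. A morphism
$(\CL,L)\to(\CM,M)$ is a bimodule $\CX$ with an object $x\in{}_L\CX_M$, taken up to bimodule
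equivalences preserving $x$ up to isomorphism. Composites are given by
$(\CX\bt_\CM\CY,\,x\otimes_My)$.
\item $\BTen$ has as objects the pairs $(\CA,A)$, with $A$ a commutative algebra in a braided
tensor category $\CA$. A morphism $(\CA,A)\to(\CB,B)$ is a monoidal bimodule $(\CU,\phi)$ with an
algebra $U\in\CU$ and a central homomorphism $\iota:\phi(A\bt B)\to U$. It is taken up to
equivalences of monoidal bimodules preserving $(U,\iota)$ up to isomorphism. Composites are given
by $(\CU\bt_\CB\CV,\,U\otimes_BV)$, where $U\otimes_BV$ inherits its structure as a quotient of
$U\bt_\CB V$.
\end{itemize}

An \emph{equivalence of pairs} $(\CA,A)\to(\CB,B)$ is a braided equivalence $\phi:\CA\to\CB$ with
an algebra isomorphism $\iota:\phi(A)\to B$. Two of them are \emph{isomorphic} if a monoidal
isomorphism between the functors $\phi$ intertwines the maps $\iota$. An equivalence of pairs
defines an isomorphism in $\BTen$, and composing with it is transport of structure.

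\begin{thm}\label{thm:functor}
The assignment \eqref{eq:Z}, with $[x,x]$ equipped with $\iota_x$, is a symmetric monoidal functor
$\FZ:\MTen\to\BTen$.
\end{thm}

\begin{proof}
Theorem \ref{thm:kz} takes care of the underlying categories. For the algebras we may assume that
$L,M,N$ are units, by Proposition \ref{prop:reduce}; this reduction commutes with $\bt$.

The identity morphism $(\CL,\one)$ yields $[\one,\one]=I(\one)=Z(\one)$. The map $\iota_\one$ is
the mate of $\epsilon_\one\otimes\epsilon_\one$, which is the multiplication. So identities are
preserved.

Theorem \ref{thm:fusion} gives an algebra isomorphism
$[x,x]\otimes_{Z(M)}[y,y]\simeq[x\bt_\CM y,x\bt_\CM y]$. The homomorphism from
$\phi(Z(L)\bt Z(N))$ to $[x,x]\bt_\CB[y,y]$, followed by $\pi$, has mate $\lambda_x\bt_\CM\rho_y$.
It therefore equals $\iota_{x\bt_\CM y}$. So composites are preserved.

For two morphisms $(\CX_1,x_1)$ and $(\CX_2,x_2)$ we have $e_{x_1\bt x_2}=e_{x_1}\bt e_{x_2}$. By
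Lemma \ref{lem:exact} and the $2$-functoriality of $\bt$, the mate of $\ev\bt\ev$ is an isomorphism
\[
[x_1,x_1]\bt[x_2,x_2]\simeq[x_1\bt x_2,\,x_1\bt x_2].
\]
Comparing mates shows that it respects multiplications, the maps $\iota$, and the associativity,
unit and symmetry constraints of $\bt$. For identity morphisms it reads
$Z(L_1)\bt Z(L_2)\simeq Z(L_1\bt L_2)$, which defines the monoidal structure of $\FZ$. The general
case is the naturality of this structure.
\end{proof}

\subsection{Equivalence in the multi-fusion case}

Assume $\operatorname{char}k=0$. Let $\MFus\subset\MTen$ consist of the objects with $\CL$
multi-fusion and $L$ separable, and the morphisms with $\CX$ semisimple and $x\neq0$. This is a
subcategory by (S3), (S4) and Proposition \ref{prop:reduce}(3).

A morphism $(\CU,\phi,U,\iota)$ of $\BTen$ is \emph{closed} if $\CU$ is multi-fusion, $U$ is
separable, and $\phi,\iota$ induce an equivalence of pairs
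$(\overline\CA\bt\CB,A\bt B)\to(\FZ(\CU),Z(U))$. Let $\BFus$ consist of the objects $(\CA,A)$ with
$\CA$ a non-degenerate braided fusion category and $A$ Lagrangian, and of the closed morphisms.
Here \emph{Lagrangian} means that $A$ is commutative, simple and separable, and that its category
of local modules is equivalent to that of vector spaces.

\begin{thm}\label{thm:equiv}
$\BFus$ is a symmetric monoidal subcategory of $\BTen$, and $\FZ$ restricts to a symmetric monoidal
equivalence $\MFus\simeq\BFus$.
\end{thm}

For objects we quote \cite[Section 4]{dmno}: up to equivalence of pairs, the objects of $\BFus$ are
exactly the pairs $\FZ(\CC,\one)=(\FZ(\CC),I(\one))$ with $\CC$ a fusion category. The following
lemma is from the same source, and we include its proof; compare also \cite[Section 2]{sy}.

\begin{lem}\label{lem:pairs}
Let $\CC,\CD$ be fusion categories. Every equivalence of pairs
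$(\phi,\iota):\FZ(\CC,\one)\to\FZ(\CD,\one)$ is isomorphic to the one induced by a monoidal
equivalence $\psi:\CC\to\CD$, and $\psi$ is unique up to isomorphism.
\end{lem}

\begin{proof}
Put $Z=I(\one)$. Since $I$ is exact and faithful, (S2) gives an equivalence
$I:\CC\simeq\FZ(\CC)_Z$. It turns $F$ into the free module functor and $\epsilon_\one$ into the
multiplication of $Z$. It is monoidal: the map $I(c)\otimes_ZI(c')\to I(c\otimes c')$ is invertible
for $c=F(z)$ by (S1), and then for all $c$ by right exactness. The same applies to $\CD$.

Now $(\phi,\iota)$ identifies the two monoidal categories of modules. This gives $\psi$, together
with a monoidal isomorphism $\psi F\simeq F\phi$ under which
$\psi(\epsilon_\one)=\epsilon_\one\circ F(\iota)$. That isomorphism respects half-braidings with
the objects $\psi F(z)$, because $\phi$ is braided. Every object of $\CD$ is a quotient of one of
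these, so it respects all half-braidings. Thus $\psi$ induces $(\phi,\iota)$ up to isomorphism.

If $\psi'$ also does, then taking right adjoints gives an isomorphism $\phi I\simeq I\psi'$ of lax
monoidal functors whose value at $\one$ is $\iota$. So the construction above returns $\psi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
It is enough to show that $\FZ$ maps the morphisms $(\CL,L)\to(\CM,M)$ of $\MFus$ bijectively onto
the closed morphisms $\FZ(\CL,L)\to\FZ(\CM,M)$. Indeed, Proposition \ref{prop:reduce}(1) and the
description of the objects of $\BFus$ give essential surjectivity. Theorem \ref{thm:functor} then
shows that the morphisms of $\BFus$ include the identities and are stable under composition and
$\bt$.

By Proposition \ref{prop:reduce} and (S4), assume that $\CL,\CM$ are fusion categories and $L,M$
are units. Regard bimodules as right modules over $\CC=\CL^\rev\bt\CM$. Since
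$\FZ(\CC,\one)=(\overline{\FZ(\CL)}\bt\FZ(\CM),\,Z(L)\bt Z(M))$, a closed morphism is a separable
algebra $U$ in a multi-fusion category $\CU$, together with an equivalence of pairs
\begin{equation}\label{eq:closed}
\FZ(\CC,\one)\to(\FZ(\CU),Z(U)).
\end{equation}

Let $S$ be the set of triples $(\CU,U,\psi)$ with $(\CU,U)\in\MFus$ and $\psi:\CC\to{}_U\CU_U$ a
monoidal equivalence. We take triples up to monoidal equivalences of $\CU$ and isomorphisms of $U$
and $\psi$. Put $\alpha(\CU,U,\psi)=(\CU_U,U)$, where $\CC$ acts through $\psi$. We show that
$\alpha$ maps $S$ onto the morphisms of $\MFus$ in question, and that $\FZ\circ\alpha$ is a
bijection onto the closed morphisms. Together these two facts give the required bijection.

\smallskip
\emph{The map $\alpha$ is onto.} Given $(\CX,x)$, put $\CU=\FZ^{(1)}(\CX)$ and $U=[x,x]$. By (S4)
and the mirror image of Theorem \ref{thm:morita}, $\CU$ is an indecomposable multi-fusion category
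and $\CC\simeq\Fun_\CU(\CX,\CX)^\rev$. By Lemma \ref{lem:exact} and (S2),
$(\CX,x)\simeq(\CU_U,U)$. So $\CC$ acts through an equivalence $\psi:\CC\simeq{}_U\CU_U$. As
${}_U\CU_U$ is thus a fusion category, $U$ is simple and separable.

\smallskip
\emph{Computation of $\FZ\circ\alpha$.} Let $(\CU,U,\psi)\in S$. By Theorem \ref{thm:morita}(1) we
have $\FZ^{(1)}(\CU_U)\simeq\CU$, and $[U,U]_\CU=U$. For $z\in\FZ(\CU)$, the object $U\otimes z$ of
$\FZ({}_U\CU_U)$ acts on $\CU_U$ as $-\otimes z$, which the half-braiding identifies with
$z\otimes-$. Thus $\phi$ undoes the equivalence of Theorem \ref{thm:morita}(3). The map $\iota_U$
is the mate of $U\otimes Z(U)\to U$, so it is the universal morphism $Z(U)\to U$. Hence
$\FZ(\alpha(\CU,U,\psi))$ is the closed morphism $(\CU,U)$ for which \eqref{eq:closed} is
\[
\FZ(\CC,\one)\xrightarrow{\ \text{induced by }\psi\ }\FZ({}_U\CU_U,\one)\simeq(\FZ(\CU),Z(U)),
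\]
the last equivalence being that of Proposition \ref{prop:reduce}(1).

\smallskip
\emph{The map $\FZ\circ\alpha$ is bijective.} Consider any closed morphism \eqref{eq:closed}. The
unit of $\FZ(\CU)$ is simple, so $\CU$ is indecomposable. The category ${}_U\CU_U$ is semisimple,
and \eqref{eq:center} gives $\Hom_{{}_U\CU_U}(U,U)\simeq\Hom(\one,Z(U))\simeq k$, so $U$ is simple.
Thus $(\CU,U)\in\MFus$. For a fixed $(\CU,U)$, Lemma \ref{lem:pairs} says that the isomorphism
classes of $\psi$ correspond bijectively to those of \eqref{eq:closed}. This correspondence
commutes with transport along equivalences of $\CU$ and isomorphisms of $U$. It therefore descends
to a bijection from $S$ to the closed morphisms.
\end{proof}

\end{document}
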